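\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\title{The dilation of the Delaunay triangulation\\ is governed by curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a finite set of points on a surface or in a Riemannian manifold, and join two of them when their geodesic Voronoi cells meet. In the plane this gives the Delaunay triangulation, whose worst-case dilation lies between $1.5932$ and $1.5949$. We show that the upper bound $1.5949$ holds for every point set on every convex surface. For $d$-dimensional manifolds with sectional curvature at least $-\kappa$, and point sets with covering radius at most $R$, we show that the worst-case dilation is $\Theta(\sqrt d\,\cosh(\sqrt\kappa R))$, with absolute constants. In particular, every point set in a manifold of nonnegative sectional curvature has dilation $O(\sqrt d)$. Positive Ricci curvature, in contrast, gives no bound at all. Finally, large random samples of any closed smooth surface obey the same upper and lower bounds as the planar worst case.
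\end{abstract}

\section{Introduction}

This paper asks in which spaces the Delaunay triangulation is a spanner, and how good a spanner it is. Let $M$ be a surface or a complete connected Riemannian manifold, with geodesic distance $\|xy\|$, and let $P\subset M$ be a finite set of \emph{sites}. Write $r(x)$ for the distance from $x$ to $P$, and call $R=\sup_x r(x)$ the \emph{covering radius}. The \emph{Delaunay graph} joins two sites $a,b$ by an edge of weight $\|ab\|$ if they lie on the boundary of an empty open ball, that is, if $\|xa\|=\|xb\|=r(x)$ for some $x$. We write $\|pq\|_P$ for the distance in this graph. Its \emph{dilation} is the maximum of $\|pq\|_P/\|pq\|$ over pairs of distinct sites.

For planar sets in general position, this graph is the Delaunay triangulation. In degenerate position our definition keeps all edges between sites on an empty sphere. We work with the graph because in curved spaces it need not come from a triangulation, even for dense samples~\cite{bdgm}.

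The planar case has a long history. Let $\rho$ be the worst-case dilation for planar sets in general position. Chew~\cite{chew} showed that $\rho\ge\pi/2$, and equality was conjectured until Bose, Devroye, L\"offler, Snoeyink and Verma~\cite{bdlsv} proved $\rho>1.5846$. Xia and Zhang~\cite{xz} raised this to $1.5932$. The upper bound fell from $5.09$~\cite{dfs} to $2.42$~\cite{kg}, and then to $1.998$ when Xia~\cite{xia} reduced the problem to one about chains of disks. We denote the worst-case ratio for these chains by $\Gamma$; it is defined in Section~\ref{sec:surf}. Mo, Cheng and Ding~\cite{mcd} recently gave a computer-assisted bound on $\Gamma$, so that now
\[
1.5932\le\rho\le\Gamma\le 1.5949 .
\]
A still more recent preprint~\cite{ramulus} reports the exact value of $\rho$.

Much less is known in curved spaces. Bose \emph{et al.}~\cite{sphere} showed that the skeleton of a convex polyhedron inscribed in a round sphere is a spanner, by unfolding a chain of disks into the plane and applying Xia's theorem. Luo, Wu and Zhu~\cite{lwz} showed that the dilation is unbounded in the hyperbolic plane. We know of no earlier upper bound for geodesic Delaunay graphs on general convex polyhedra, or even on an ellipsoid. Such a bound does not follow from the planar one through a nearly isometric chart, since an arbitrarily small change of metric can change the graph.

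We show here that the plane is essentially the worst convex surface: on all of them the dilation is at most $\Gamma$ (Theorem~\ref{thm:surf}). On any closed smooth surface it is at most $\Gamma+o(1)$ as $R\to0$. We then pass to dimension $d$ and sectional curvature at least $-\kappa$, where $\kappa\ge0$, and prove that the worst-case dilation lies between
\[
\sqrt{d-1}\,\cosh(\sqrt\kappa R)\qquad\text{and}\qquad C\sqrt d\,\cosh(\sqrt\kappa R)
\]
for an absolute constant $C$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). These two upper-bound theorems assume nothing about the separation of the sites, the injectivity radius, or the curvature from above. Sectional curvature cannot be replaced by Ricci curvature (Theorem~\ref{thm:ricci}). Finally, we extend the result of~\cite{bdlsv} on random point sets to surfaces (Theorem~\ref{thm:rnd}).

\section{Constructions with large dilation}

Our constructions place a lattice where the space is wide, and leave a shortcut where it is narrow. Give $\R^k$ the Euclidean norm $\|v\|^2=\sum v_i^2+\eps(\sum v_i)^2$, with $\eps>0$, and call $\sum v_i$ the \emph{level} of $v$.

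\begin{obs}\label{obs:level}
If $a,b\in\Z^k$ are both nearest lattice points to some $c\in\R^k$, then their levels differ by at most $1$.
\end{obs}
\begin{proof}
Suppose that $\sum a_i\ge\sum b_i+2$. Choose $i$ with $a_i>b_i$, and put $a'=a-e_i$ and $b'=b+e_i$. Then $a'+b'=a+b$ and $\|a'\|^2+\|b'\|^2<\|a\|^2+\|b\|^2$. Hence $a'$ or $b'$ is closer to $c$ than $a$ and $b$ are.
\end{proof}

Let $N$ be a complete Riemannian manifold, $w$ a smooth positive function on $N$, and $o,y\in N$. Let $F=\R^k/T\Z^k$ with the norm above, and give $M=N\times F$ the metric $g_N+w^2g_F$. The sites are the points $(o,v)$ with $v\in\delta\Z^k$, where $\delta=T/(2kj)$ for a large integer $j$.

In the cover $N\times\R^k$, the distance from $(x,v)$ to $(o,v')$ depends only on $x$ and $\|v-v'\|$. It is strictly increasing in $\|v-v'\|$, as one sees by contracting the second coordinate of a shortest path. The sites nearest to $(x,v)$ therefore correspond to the lattice points nearest to $v$. By Observation~\ref{obs:level}, each Delaunay edge changes the level, taken modulo $T$, by at most $\delta$. Each edge also has length at least $(w(o)-o(1))\delta$ as $\delta\to0$.

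Take $p=(o,0)$ and $q=(o,\frac{T}{2k}(1,\dots,1))$, whose levels differ by $T/2$. Comparing the graph with a route through $\{y\}\times F$ gives
\[
\|pq\|_P\ge (w(o)-o(1))\frac T2,\qquad
\|pq\|\le 2\|oy\|+w(y)\frac T2\sqrt{1/k+\eps}.
\]
Let $\delta\to0$, then $T\to\infty$, then $\eps\to0$. The resulting lower bound on the dilation tends to
\begin{equation}\label{eq:lower}
\sqrt k\;w(o)/w(y),
\end{equation}
and the covering radius is at most $\sup_{x\in N}\|xo\|+O(\delta)$.

For the first application, take $k=d-1$ and $R'<R$. Let $N$ be the interval $[-R',R']$ with its ends identified to the point $o$, and let $y=0$. The function $w(t)=\cosh(\sqrt\kappa t)$ satisfies $|w'|\le\sqrt\kappa w$. It also satisfies $w''\le\kappa w$ as a distribution on $N$, because its corner at $o$ is concave. Both inequalities survive smoothing by convolution. The sectional curvatures of $M$ lie between $-w''/w$ and $-(w'/w)^2$, so they are at least $-\kappa$. Now~\eqref{eq:lower} gives the following.

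\begin{theorem}\label{thm:lower}
For all $d\ge2$, $\kappa\ge0$ and $R,\eta>0$, there is a closed $d$-manifold with sectional curvature at least $-\kappa$, and a set of sites with covering radius at most $R$, whose Delaunay graph has dilation at least $\sqrt{d-1}\,\cosh(\sqrt\kappa R)-\eta$.
\end{theorem}

For the second application we use a metric of the type introduced by Nabonnand and Wei; see Pan and Wei~\cite{pw}. Take $k=1$ and $N=\R^9$ with the metric $dt^2+f(t)^2g_{S^8}$, where $f=t(1+t^2)^{-1/4}$, and let $w=(1+t^2)^{-1/2}$. The eigenvalues of the Ricci tensor of $M$ are
\[
-\frac{8f''}f-\frac{w''}w=\frac{13}{(1+t^2)^2},\qquad
-\frac{w''}w-\frac{8f'w'}{fw}=\frac{9+2t^2}{(1+t^2)^2},\qquad
-\frac{f''}f+\frac{7(1-f'^2)}{f^2}-\frac{f'w'}{fw}.
\]
The last is positive too, since $-f''/f=(6+t^2)/(4(1+t^2)^2)$, $0<f'\le1$ and $w'\le0$. Let $o$ be the origin, and send $y$ to infinity in~\eqref{eq:lower}.

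\begin{theorem}\label{thm:ricci}
Delaunay graphs in complete $10$-dimensional manifolds of positive Ricci curvature can have arbitrarily large dilation.
\end{theorem}

\section{The dilation on surfaces}\label{sec:surf}

A \emph{chain}, in the sense of Xia~\cite{xia}, is a sequence of closed disks $D_1,\dots,D_n$ in the plane, with centers $c_i$ and boundary circles $C_i$, together with terminals $p\in C_1$ and $q\in C_n$, such that
\begin{enumerate}\itemsep=0pt
\item[(i)] $C_i$ and $C_{i+1}$ meet in exactly two points;
\item[(ii)] the arcs $C_i\cap D_{i-1}$ and $C_i\cap D_{i+1}$, which we call \emph{hidden}, have disjoint relative interiors;
\item[(iii)] $p$ is not interior to $D_2$, and $q$ is not interior to $D_{n-1}$.
\end{enumerate}
The \emph{gate} $G_i$ is the common chord of $C_i$ and $C_{i+1}$. Put $G_0=\{p\}$ and $G_n=\{q\}$. The part of $C_i$ that is not hidden consists of two arcs, possibly single points, from $G_{i-1}$ to $G_i$. These arcs and the gates form a ladder, and the \emph{length} of the chain is the distance from $p$ to $q$ in the ladder.

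The chain is \emph{straight} if the segment $pq$ crosses $G_1,\dots,G_{n-1}$ in order at interior points, and $\langle c_{i+1}-c_i,q-p\rangle>0$ for all $i$. The constant $\Gamma$ is the supremum, over straight chains, of the length divided by $\|pq\|$. One disk shows that $\Gamma\ge\pi/2$. The bounds $\Gamma\le1.998$ of~\cite{xia} and $\Gamma\le1.5949$ of~\cite{mcd} enter below only as numerical values.

\begin{theorem}\label{thm:surf}
Let $M$ be the boundary of a convex body in $\R^3$, with $\kappa=0$, or a closed smooth surface with Gaussian curvature at least $-\kappa$. For every finite $P\subset M$ and all $p,q\in P$,
\begin{equation}\label{eq:surf}
\|pq\|_P\le\Gamma\,\|pq\|\,\cosh^2\!\big(\sqrt\kappa\,(R+\|pq\|/2)\big).
\end{equation}
The dilation is at most $\Gamma$ if $\kappa=0$, and at most $\Gamma+O((\kappa R^2)^{1/3})$ if $\kappa R^2\le1$.
\end{theorem}

As in~\cite{sphere}, we will produce a planar chain. On a general surface the empty disks are neither flat nor symmetric, and may overlap themselves, so they cannot simply be unfolded. The idea is to move all the curvature to the centers of the disks, and then to open up each center on the side that the path from $p$ to $q$ does not use.

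\subsection{Preliminaries}

Let $\HH$ be the plane of constant curvature $-\kappa$, which is Euclidean if $\kappa=0$. We use Toponogov's theorem~\cite{bbi,petersen}. Let $ca$ and $cb$ be shortest paths in a complete space of curvature at least $-\kappa$, and draw a triangle in $\HH$ with side lengths $\|ca\|$, $\|cb\|$ and $\|ab\|$. Then:
\begin{enumerate}\itemsep=0pt
\item[(T1)] a point of $ca$ and a point of $cb$ are at least as far apart as the corresponding points in $\HH$;
\item[(T2)] the angle at $c$ is at least the corresponding angle in $\HH$. Equivalently, $\|ab\|$ is at most the third side of the triangle in $\HH$ with the same two sides and the same angle at $c$.
\end{enumerate}

Call a closed surface \emph{polyhedral} if it is glued from finitely many triangles of $\HH$, with total angle at most $2\pi$ at each vertex. Such a surface has curvature at least $-\kappa$. Points with total angle less than $2\pi$ are its \emph{cone points}. By Alexandrov's approximation theorems~\cite{alexandrov}, each metric in Theorem~\ref{thm:surf} is a uniform limit of polyhedral metrics: one approximates a convex body by polytopes, or replaces the triangles of a fine geodesic triangulation by triangles of $\HH$ with the same sides. The next observation therefore reduces~\eqref{eq:surf} to the polyhedral case.

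\begin{obs}\label{obs:limit}
If metrics on a compact space converge uniformly, then eventually every Delaunay edge of $P$ is also a Delaunay edge for the limit metric.
\end{obs}
\begin{proof}
If $ab$ is not an edge in the limit, then $\max(\|xa\|,\|xb\|)-r(x)$ has a positive minimum over $x$. It stays positive under a small uniform change of metric.
\end{proof}

We also need to handle chains that are not straight. The second half of the following proof is Xia's rubber band argument.

\begin{lemma}\label{lem:bent}
In any chain, let $y_0=p$, $y_n=q$, and $y_i\in D_i\cap D_{i+1}$ for $0<i<n$. Then the length of the chain is at most $\Gamma\sum_i\|y_{i-1}y_i\|$.
\end{lemma}
\begin{proof}
Say that a point is \emph{ahead of} $G_i$ if it is on the side of the line of $G_i$ toward which $c_{i+1}-c_i$ points, and \emph{behind} $G_i$ if it is on the other side. The part of $D_i$ ahead of $G_i$ lies in $D_{i+1}$, and the part of $D_{i+1}$ behind $G_i$ lies in $D_i$.

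Take disjoint copies of the disks and glue consecutive ones along their intersection. Attaching $D_{i+1}$ replaces the part of $D_i$ ahead of $G_i$ by the part of $D_{i+1}$ ahead of $G_i$. By induction, the glued space is a row of $n$ closed cells, joined along the gates. The segment $y_{i-1}y_i$ lies in $D_i$, so the polygonal path $y_0\cdots y_n$ lifts to a path from the first cell to the last. It must meet the gates in order. We may therefore assume that $y_i\in G_i$.

We now use induction on $n$. The case $n=1$ follows from $\Gamma\ge\pi/2$. A path in the ladder of a subchain gives a path in the full ladder that is no longer, when hidden arcs are replaced by gates. So if $p\in G_1$, or $q\in G_{n-1}$, or $G_{i-1}=G_i$, we can delete $D_1$, $D_n$ or $D_i$, respectively, and apply induction.

Otherwise choose the $y_i\in G_i$ to minimize the sum. If some $y_i$ with $0<i<n$ is an end of its gate, apply induction to $D_1,\dots,D_i$ and to $D_{i+1},\dots,D_n$, with $y_i$ as a terminal of both. In the remaining case, each $y_i$ is interior to $G_i$, with $y_{i-1}$ strictly behind $G_i$ and $y_{i+1}$ strictly ahead. Minimality puts $y_i$ on the segment $y_{i-1}y_{i+1}$. The chain is then straight, and the sum equals $\|pq\|$.
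\end{proof}

Last, we recall the structure of the Voronoi diagram on a polyhedral surface; compare~\cite{mount}. A \emph{spoke} of a point $x\notin P$ is a path of length $r(x)$ from $x$ to a site. Each point has finitely many spokes. Spokes do not cross, and have no cone point in their interior. Let $V$ be the set of points outside $P$ that are cone points or have at least two spokes.

Near $x$, the function $r$ is the minimum of the distances to unfolded copies of the sites at the ends of the spokes of $x$, and these copies are equidistant from $x$. Hence, near $x\in V$, the set $V$ consists of the geodesics that bisect the angles between consecutive spokes. It follows that $V$ is a finite graph with geodesic edges, whose vertices are the points of $V$ that are cone points or have at least three spokes.

On each side of an edge $cc'$ of $V$, the spokes sweep out a nondegenerate triangle of $\HH$ with a site as its apex. The two triangles have the same side lengths, so they form a \emph{kite}, possibly nonconvex, with axis $cc'$. Every spoke extends until it meets $V$. Thus the kites tile $M$, and $M\setminus P$ deformation retracts onto $V$ along the spokes.

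\subsection{Proof of Theorem~\ref{thm:surf}}

Let $M$ be polyhedral, and let $\gamma$ be a shortest path from $p$ to $q$. The right side of~\eqref{eq:surf} is superadditive in $\|pq\|$, so we may assume that $\gamma$ has no site in its interior. We may also assume that $p$ and $q$ are not adjacent.

\paragraph{A row of kites.}
The universal cover of $M\setminus P$ is a topological plane, in which $V$ lifts to a tree. Each component of the complement of the tree is a fan of triangles, to which we add the common apex as an ideal point. Lift $\gamma$ to a path between two apexes, which we still call $p$ and $q$. The boundaries of their fans are subtrees, and are disjoint because the sites are not adjacent. Let $c_1,\dots,c_n$, with $n\ge2$, be the shortest path in the tree from the first subtree to the second. Put $r_i=r(c_i)$.

For $0<i<n$, let $K_i$ be the kite with axis $c_ic_{i+1}$, left apex $a_i$ and right apex $b_i$. Let $K_0$ be a spoke from $c_1$ to $p$ and $K_n$ a spoke from $c_n$ to $q$. We regard these as degenerate kites, with $a_0=b_0=p$ and $a_n=b_n=q$. The angle around $c_i$ consists of the angles of $K_{i-1}$ and $K_i$ and of two \emph{gaps}. The left gap lies between the spokes $c_ia_{i-1}$ and $c_ia_i$, and the right gap between $c_ib_{i-1}$ and $c_ib_i$. A gap may have angle zero.

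Let $Y=K_0\cup\dots\cup K_n$. The two spokes of a nonzero gap form a properly embedded line in the cover. The side of this line that contains the gap misses $Y$, because the path $c_1\cdots c_n$ does not enter it and spokes do not cross. These sides are therefore the components of the complement of $Y$. Consequently, \emph{each excursion of $\gamma$ outside $Y$ begins and ends on the spokes of a single gap}. This includes an excursion that begins at $p$: by the choice of $c_1$, the open fan of $p$ meets $Y$ only in $K_0$, so the excursion lies beyond one of the two gaps next to $K_0$. The same holds at $q$.

\paragraph{Filling the gaps.}
Distances between apexes will mean distances in $M$ between the corresponding sites. Keep the kites and discard the rest of the surface. Into the left gap at $c_i$ glue a circular sector of $\HH$ with radius $r_i$, angle at most $\pi$, and chord of length $\|a_{i-1}a_i\|$. Do the same on the right, with $\|b_{i-1}b_i\|$. By (T2), each sector has angle at most that of its gap, so the total angle at $c_i$ is still at most $2\pi$.

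Replace each excursion of $\gamma$ by the segment in the sector with the same ends. By (T1), this does not increase its length. We obtain a path $\gamma'$ from $p$ to $q$, of length at most $\|pq\|$, in the space made of kites and sectors.

\paragraph{Opening the centers.}
Each sector is glued to two kites, along two \emph{seams}. We keep these $4n$ seams formally distinct even when a piece is degenerate. Record $\gamma'$ as a finite sequence of subpaths in pieces, starting in $K_0$, ending in $K_n$, and changing pieces only by crossing a seam. Subpaths of length zero are allowed, for instance where $\gamma'$ passes through some $c_i$.

Define a height function as the distance to the apex on each half of a kite, and as $r_i$ minus the distance to $c_i$ on a sector at $c_i$. It is continuous and $1$-Lipschitz, and it changes at unit rate along every seam. Hence seams are shortest paths. If $\gamma'$ crosses a seam twice, we can replace the part in between by a part of that seam. This reduces the number of crossings and does not increase the length. So we may assume that each seam is crossed at most once.

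The two seams of $K_{i-1}$ at $c_i$ together separate $K_0$ from $K_n$, so exactly one of them is crossed. The same holds for the two seams of $K_i$ at $c_i$. A sector that is entered must be left through its other seam. Thus $\gamma'$ visits $K_0,\dots,K_n$ in order, and it uses exactly one of the two sectors at each $c_i$. Widen the other sector until the total angle at $c_i$ is $2\pi$. This leaves $\gamma'$ unchanged.

\paragraph{The chain.}
All the pieces can now be laid out in $\HH$ with their seams matching; overlaps do no harm. Let $D_i$ be the disk of radius $r_i$ about $c_i$. Consecutive circles meet exactly at $a_i$ and $b_i$. The hidden arcs of $C_i$ are those subtended by the angles of $K_{i-1}$ and $K_i$, and the other two arcs are those of the sectors. So (i)--(iii) hold.

The sites $a_{i-1},a_i,b_{i-1},b_i$ are all nearest to the image of $c_i$ in $M$, so any two of them are equal or adjacent. The arcs of the sectors have lengths at least $\|a_{i-1}a_i\|$ and $\|b_{i-1}b_i\|$. If $K_i$ has angle $\theta$ at $c_i$, then its two spokes there meet in $M$ at an angle of at most $\min(\theta,2\pi-\theta)$. By (T2), the ends of gate $i$ are at distance at least $\|a_ib_i\|$ in $\HH$. Hence $\|pq\|_P$ is at most the length in $\HH$ of any path from $p$ to $q$ in the ladder.

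The axis of $K_i$ contains a point of $D_i\cap D_{i+1}$, so $K_i\subset D_i\cup D_{i+1}$ by convexity of the disks. The part of $\gamma'$ in $K_i$ starts in $D_i$ and ends in $D_{i+1}$. It therefore contains a point $y_i\in D_i\cap D_{i+1}$. If $\kappa=0$, Lemma~\ref{lem:bent} now gives $\|pq\|_P\le\Gamma\|pq\|$.

If $\kappa>0$, use the Poincar\'e disk model centered at $p$, scaled so that the conformal factor at hyperbolic distance $s$ from $p$ is $\cosh^2(\sqrt\kappa s/2)$. The $D_i$ form a Euclidean chain, and $\gamma'$ has Euclidean length at most $\|pq\|$. Lemma~\ref{lem:bent} gives a path along arcs and Euclidean gates, of Euclidean length at most $\Gamma\|pq\|$. Every $D_i$ meets $\gamma'$ and has hyperbolic radius at most $R$, so $s\le\|pq\|+2R$ on this path. This proves~\eqref{eq:surf}.

For the last assertion, let $z=\sqrt\kappa R\in(0,1]$ and $L=z^{1/3}/\sqrt\kappa\ge R$. By~\eqref{eq:surf}, pairs at distance at most $3L$ have ratio at most $\Gamma+O(z^{2/3})$. For a more distant pair, cut $\gamma$ into $\lceil\|pq\|/L\rceil$ equal parts, and move each division point to a nearest site. Consecutive sites are then within $3L$ of each other, and their distances sum to at most $(1+2R/L)\|pq\|=(1+2z^{2/3})\|pq\|$. \qed

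\section{The dilation in higher dimensions}

We now show that the construction of Theorem~\ref{thm:lower} is optimal up to an absolute constant.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $M$ be a complete connected Riemannian manifold of dimension $d\ge2$, with sectional curvature at least $-\kappa$. Then the Delaunay graph of every finite set with covering radius $R$ has dilation at most $C\sqrt d\,\cosh(\sqrt\kappa R)$. If $\kappa=0$, the bound is $C\sqrt d$, even when $R=\infty$.
\end{theorem}

By Observation~\ref{obs:limit} and smooth approximation, the bound $C\sqrt d$ also holds on the boundary of every convex body in $\R^{d+1}$.

A curve from $p$ to $q$ passes through a sequence of Voronoi cells, and so gives a path in the graph. Average lengths of such paths in Euclidean space were studied in~\cite{btz,en}. We average over the curves of a flow from $p$ to $q$. Lemma~\ref{lem:wall} bounds the cost of any flow. The bound is good when the flow lines are nearly straight and their density varies slowly. A family of geodesics has the first property, but a lower curvature bound controls its density from one side only. Lemma~\ref{lem:flow} obtains both properties by minimizing an energy whose exponent is proportional to $d$. This use of a large exponent is modeled on Evans's approach to weak KAM theory~\cite{evans}.

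\subsection{Preliminaries}

Fix $p\in P$ and let $u(a)=\|pa\|_P$, so that $|u(a)-u(b)|\le\|ab\|$ for every edge $ab$. Almost every $x$ has a unique nearest site $a$, since $r$ is differentiable almost everywhere, and we set $U(x)=u(a)$. Put
\[
\Lambda=\frac{\sinh(\sqrt\kappa R)}{\sqrt\kappa R},
\]
with $\Lambda=1$ if $\kappa=0$. Integrals are over $M$ with respect to volume. All implied constants in this section are absolute, and the comparison theorems that we use can be found in~\cite{petersen}.

Say that a symmetric $2$-tensor field $A$ \emph{dominates} a vector field $J$ if $A(\xi,\xi)\ge2|\xi|\,|\langle\xi,J\rangle|$ for every tangent vector $\xi$. Then $A$ is positive semidefinite, and $2|J|\le\tr A$.

\begin{lemma}\label{lem:wall}
Let $A$ and $J$ be smooth, with $A$ dominating $J$. If $\dv J$ and $(1+r)(\tr A+|\dv A|)$ are integrable, then
\[
2\left|\int U\dv J\right|\le\Lambda\int\Big((1+\sqrt\kappa\,r)\tr A+r\,|\dv A|\Big).
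\]
\end{lemma}
\begin{proof}
Multiplying $A$ and $J$ by cutoff functions whose gradients tend uniformly to zero, we may assume that they have compact support. For a site $a$, let $f_a(x)=\|xa\|^2/2$. For $\eps>0$, define
\[
\lambda_a=\frac{e^{-f_a/\eps}}{\sum_b e^{-f_b/\eps}},\qquad
U_\eps=\sum_a\lambda_a u(a),\qquad r_\eps(x)=\sum_a\lambda_a(x)\|xa\|.
\]
These functions are locally Lipschitz, and $U_\eps\to U$ and $r_\eps\to r$ almost everywhere as $\eps\to0$. Put $\xi_{ab}=\nabla f_a-\nabla f_b$. Almost everywhere, $\nabla\lambda_a=-\eps^{-1}\sum_b\lambda_a\lambda_b\xi_{ab}$, and hence
\begin{equation}\label{eq:gradU}
\nabla U_\eps=-\frac1\eps\sum_{\{a,b\}}\lambda_a\lambda_b\,(u(a)-u(b))\,\xi_{ab}.
\end{equation}

By Hessian comparison and $t\coth t\le1+t$, the Hessian of $f_a$ is at most $(1+\sqrt\kappa\|xa\|)\,\mathrm{Id}$. Since $f_a$ is locally semiconcave, this holds in the sense of distributions, also across the cut locus. Testing it against $\lambda_aA$ gives
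\[
-\int\langle\nabla f_a,\dv(\lambda_aA)\rangle\le\int(1+\sqrt\kappa\|xa\|)\,\lambda_a\tr A .
\]
Expand $\dv(\lambda_aA)=\lambda_a\dv A+A\nabla\lambda_a$, use $|\nabla f_a|=\|xa\|$, and sum over $a$. The result is
\begin{equation}\label{eq:hess}
\frac1\eps\int\sum_{\{a,b\}}\lambda_a\lambda_b\,A(\xi_{ab},\xi_{ab})
\le\int\Big((1+\sqrt\kappa\,r_\eps)\tr A+r_\eps|\dv A|\Big).
\end{equation}

By compactness, for all small $\eta>0$, any two sites within distance $r(x)+\eta$ of a point $x$ in the support of $A$ are adjacent. At $x$, every other pair has $\lambda_a\lambda_b\le e^{-\eta^2/(2\eps)}$, so its term in~\eqref{eq:gradU} tends to zero uniformly.

Consider then two sites $a,b$ within distance $r(x)+\eta$ of $x$. The shortest paths from $x$ to $a$ and $b$, parametrized on $[0,1]$, have initial vectors $-\nabla f_a$ and $-\nabla f_b$. On the ball of radius $R+\eta$, the exponential map of $\HH$ has a Lipschitz constant $\Lambda_\eta$ that tends to $\Lambda$ as $\eta\to0$. So (T2) gives
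\[
|u(a)-u(b)|\le\|ab\|\le\Lambda_\eta|\xi_{ab}|.
\]
Since $A$ dominates $J$, it follows from~\eqref{eq:gradU} that $2|\int U_\eps\dv J|=2|\int\langle\nabla U_\eps,J\rangle|$ is at most $\Lambda_\eta$ times the left side of~\eqref{eq:hess}, plus $o(1)$. Let $\eps\to0$, and then $\eta\to0$.
\end{proof}

For $x\in M$ and $L>0$, smooth the distance from $x$ to obtain a smooth function $\tau_{x,L}$ with
\[
1+\|xy\|/L\le\tau_{x,L}(y)\le2+\|xy\|/L,\qquad|\nabla\tau_{x,L}|\le2/L .
\]
For $\kappa L^2\le1$, let $\nu_{x,L}$ be the probability density proportional to $e^{-8d\tau_{x,L}}$. The next lemma joins two such densities by a cheap flow. It does not involve the sites.

\begin{lemma}\label{lem:flow}
Let $\kappa\le1$, $\|xx'\|\le1$ and $1/2\le L'\le1$. Put $\tau=\tau_{x,1}$, $\nu=\nu_{x,1}$ and $\nu'=\nu_{x',L'}$. Then $\int\tau^2(\nu+\nu')=O(1)$. Moreover, there are smooth fields $A$ and $J$ such that $A$ dominates $J$,
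\[
\dv J=\nu-\nu',\qquad\text{and}\qquad\int\tau\,(\tr A+|\dv A|)=O(\sqrt d).
\]
\end{lemma}
\begin{proof}
Write $s(y)=\|xy\|$, $g=\nu'-\nu$ and $m=2d+2$. Multiply the volume measure by a constant so that $\vol B(x,1)=1$, and take densities with respect to this measure. This does not affect the statement.

\emph{Volume estimates.}
The Ricci curvature is at least $-(d-1)$. By Bishop's comparison theorem, contraction toward a point $y$ by a factor $t\in(0,1]$ along shortest paths has Jacobian at least
\begin{equation}\label{eq:jac}
t\left(\frac{\sinh t\ell}{\sinh\ell}\right)^{d-1}\ge t^de^{-d\ell}
\end{equation}
at distance $\ell$ from $y$. This contraction is defined and injective off the cut locus, which is a null set. It follows that $\vol B(x,\ell)\le e^{2d\ell}$ for all $\ell\ge0$, and hence that $\int e^{-3ds}\le3$. It also follows that $B(x,\frac12)$ and $B(x',\frac12)$ have volume at least $e^{-O(d)}$. Consequently
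\[
\nu+\nu'\le e^{O(d)}e^{-8ds},\qquad|\nabla g|\le32d\,(\nu+\nu').
\]
Since $\tau^m\le e^{O(d)}e^{ds}$, we get $\int\tau^m(\nu+\nu')\le e^{O(d)}$. Jensen's inequality gives the first assertion.

Let $\omega$ be the multiple of $e^{-4d\tau}$ with $\int\omega=2^{-d-1}$. The same estimates show that
\begin{equation}\label{eq:omega}
e^{-O(d)}\le\omega e^{4ds}\le e^{O(d)},\qquad|\nabla\log\omega|\le8d,\qquad\int\omega\tau^m\le e^{O(d)}.
\end{equation}

\emph{A Poincar\'e inequality.}
We follow the proof of the segment inequality of Cheeger and Colding~\cite{cc}. Draw $y$ from $\nu$ and $y'$ from $\nu'$ independently, and let $y_t$, for $0\le t\le1$, be the shortest path between them at constant speed. Both $\|yy'\|$ and $s(y_t)$ are at most $s(y)+s(y')$. For $t\ge1/2$, fix $y$ and apply~\eqref{eq:jac} to the map $y'\mapsto y_t$. The joint density of $(y,y_t)$ is at most
\[
2^de^{d\|yy'\|}\nu(y)\nu'(y')\le e^{O(d)}e^{-7d(s(y)+s(y'))}\le e^{O(d)}e^{-3ds(y)}e^{-4ds(y_t)} .
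\]
Integrating over $y$ shows that $y_t$ has density at most $e^{O(d)}\omega$. By symmetry, the same holds for $t\le1/2$. For a smooth function $h$ we have $|h(y')-h(y)|\le\|yy'\|\int_0^1|\nabla h|(y_t)\,dt$, and $\|yy'\|$ has second moment $O(1)$. H\"older's inequality and $(e^{O(d)})^{1/m}=O(1)$ now give
\begin{equation}\label{eq:poincare}
\left|\int gh\right|+\int|\nabla h|\,(\nu+\nu')\le O(1)\left(\int\omega|\nabla h|^m\right)^{1/m}.
\end{equation}
By approximation, this holds for all $h\in W^{1,m}_{\rm loc}$ for which the right side is finite.

\emph{The flow.}
Among these $h$, taken modulo constants, minimize
\[
\frac1m\int\omega\,(1+|\nabla h|^2)^{d+1}-\int gh .
\]
The functional is convex, and it is continuous and coercive by~\eqref{eq:poincare}, so a minimizer exists. The integrand is smooth and nondegenerately elliptic with growth of order $m$. By the classical interior regularity theorem for such integrands~\cite{lu}, the minimizer $h$ is smooth. Put
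\[
v=\nabla h,\qquad S=1+|v|^2,\qquad\sigma=\omega S^d,\qquad J=\sigma v .
\]
The Euler--Lagrange equation is $\dv J=-g$, as required. Varying $h$ in the direction $h$ gives $\int\sigma|v|^2=\int gh$.

Let $E=\int\sigma S$. The region where $S<2$ contributes at most $2^{d+1}\int\omega=1$ to $E$, and elsewhere $S\le2|v|^2$. Hence $E\le1+2\int gh\le1+O(E^{1/m})$. Together with~\eqref{eq:poincare}, this gives
\begin{equation}\label{eq:energy}
E=O(1),\qquad\int|v|\,(\nu+\nu')=O(1).
\end{equation}
For $j=1,2$, H\"older's inequality bounds $\int\omega\tau^{2j}S^{d+1-j}$ by $E^{1-j/(d+1)}(\int\omega\tau^m)^{j/(d+1)}$. So~\eqref{eq:omega} yields
\begin{equation}\label{eq:moments}
\int\tau^2\sigma=O(1),\qquad\int\tau^4\sigma/S=O(1).
\end{equation}

\emph{Regularity of the flow.}
We claim that
\begin{equation}\label{eq:fisher}
\int\sigma|\nabla S|^2/S=O(1).
\end{equation}
Bochner's formula gives $\frac12\Delta S\ge\frac1d(\Delta h)^2-dS+\langle v,\nabla\Delta h\rangle$. Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. Multiply by $\chi^2\sigma$ and integrate. Since $\dv(\sigma v)=-g$, the last term becomes
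\[
\int\chi^2\sigma\langle v,\nabla\Delta h\rangle
=-\int\langle\nabla(\chi^2g),v\rangle-2\int\chi\sigma\langle\nabla\chi,v\rangle\Delta h .
\]
Also $\frac1d\chi^2(\Delta h)^2-2\chi\langle\nabla\chi,v\rangle\Delta h\ge-dS$. Therefore, by~\eqref{eq:energy},
\[
\frac12\int\langle\nabla(\chi^2\sigma),\nabla S\rangle\le2dE+\int|\nabla(\chi^2g)|\,|v|=O(d).
\]
On the other hand, $\nabla\sigma=\sigma(\nabla\log\omega+d\,\nabla S/S)$. With $Q=\int\chi^2\sigma|\nabla S|^2/S$, this gives
\[
\int\langle\nabla(\chi^2\sigma),\nabla S\rangle\ge dQ-(8d+2)\int\chi\sigma|\nabla S|\ge dQ-9d\sqrt{EQ}.
\]
Hence $Q=O(1)$, and~\eqref{eq:fisher} follows as $\chi\to1$. Combining~\eqref{eq:energy}--\eqref{eq:fisher} with the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:final}
\int\sigma|\nabla S|=O(1),\qquad
\int\tau^2|\nabla\sigma|\le8d\int\tau^2\sigma+d\int\tau^2\sigma\frac{|\nabla S|}S=O(d).
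\end{equation}

\emph{The tensor.}
Set
\[
A=\sigma\left(\frac{\sqrt d}\tau\,v\otimes v+\frac\tau{\sqrt d}\,\mathrm{Id}\right).
\]
It dominates $J$, by the inequality of arithmetic and geometric means. We have $\tau\tr A=\sqrt d\,\sigma(|v|^2+\tau^2)$. Since $\dv(\sigma v\otimes v)=-gv+\frac12\sigma\nabla S$, $\tau\ge1$ and $|\nabla\tau|\le2$, we also have
\[
\tau|\dv A|\le\sqrt d\,\Big(|g||v|+\tfrac12\sigma|\nabla S|+2\sigma S\Big)+\frac{\tau^2|\nabla\sigma|+2\tau\sigma}{\sqrt d}.
\]
By~\eqref{eq:energy}, \eqref{eq:moments} and~\eqref{eq:final}, both expressions have integral $O(\sqrt d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume that $\kappa=0$ or $R<\infty$. Let $\bar U(x,L)=\int U\nu_{x,L}$. Suppose that $\kappa L^2\le1$, $\|xx'\|\le L$ and $L/2\le L'\le L$. We claim that
\begin{equation}\label{eq:step}
|\bar U(x,L)-\bar U(x',L')|\le O(\sqrt d)\,\Lambda\,(L+r(x)).
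\end{equation}
The claim is invariant under scaling, so assume that $L=1$ and $\kappa\le1$. Then both $r$ and $1+\sqrt\kappa\,r$ are at most $(1+r(x))\,\tau_{x,1}$. Applying Lemma~\ref{lem:wall} to the fields of Lemma~\ref{lem:flow} gives~\eqref{eq:step}.

Now let $q\in P$, and put $L=\min(\|pq\|,1/\sqrt\kappa)$. The function $U$ is bounded, and it equals $u(p)$ near $p$. By the first assertion of Lemma~\ref{lem:flow}, rescaled, $\bar U(p,2^{-j}L)\to u(p)$ as $j\to\infty$. Since $r(p)=0$, summing~\eqref{eq:step} over these scales gives
\[
|\bar U(p,L)-u(p)|\le O(\sqrt d)\,\Lambda L .
\]
The same holds at $q$.

If $L=\|pq\|$, one more use of~\eqref{eq:step}, with $x=p$, compares $\bar U(p,L)$ with $\bar U(q,L)$. Otherwise $L=1/\sqrt\kappa$, and we take at most $2\|pq\|/L$ steps along a shortest path, each with $r(x)\le R=\sqrt\kappa RL$. In both cases, reading $\sqrt\kappa R$ as $0$ when $\kappa=0$,
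\[
\|pq\|_P=u(q)-u(p)\le O(\sqrt d)\,\Lambda\,(1+\sqrt\kappa R)\,\|pq\| .
\]
Finally, $\Lambda(1+\sqrt\kappa R)\le2\cosh(\sqrt\kappa R)$. \qed

\section{The dilation for random point sets on surfaces}

Bose \emph{et al.}~\cite{bdlsv} showed that a large random sample contains an isolated near-copy of any fixed configuration. Their idea gives the lower bound in our last theorem. It shows in particular that, on every smooth convex surface, the bound of Theorem~\ref{thm:surf} is within $\Gamma-\rho\le0.0017$ of the truth.

\begin{theorem}\label{thm:rnd}
Let $M$ be a closed smooth surface. Draw $n$ points independently from a density on $M$ that is bounded above and below by positive constants, and let $t_n$ be the dilation of their Delaunay graph. For every $\eps>0$,
\[
\lim_{n\to\infty}\Pr\{\rho-\eps\le t_n\le\Gamma+\eps\}=1 .
\]
\end{theorem}
\begin{proof}
The covering radius $R$ tends to zero in probability, so the upper bound follows from Theorem~\ref{thm:surf}.

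For the lower bound, choose a planar set $P_0=\{x_1,\dots,x_K\}$ in general position in which the pair $x_1,x_2$ has ratio greater than $\rho-\eps/2$. Assume that $x_1=0$ and that $P_0$ lies in the unit disk. Every planar set whose mutual distances are close enough to those of $P_0$ has the same Delaunay graph.

Fix a small $\delta>0$ and distinct points $z_1,\dots,z_N\in M$, identify each tangent plane $T_{z_j}M$ with $\R^2$, and put $s=n^{-1/2}$. Let $E_j$ be the event that $B(z_j,3s)$ contains exactly $K$ sample points, one in each of the sets $\exp_{z_j}(sB(x_i,\delta))$. These events concern the counts in finitely many disjoint sets, each of probability $\Theta(1/n)$. Such counts are asymptotically independent Poisson variables. So the probability that no $E_j$ occurs is at most $(1-c)^N+o(1)$, where $c>0$ does not depend on $N$.

Suppose that $E_j$ occurs and that $R=o(1)$. Let two of the $K$ points be adjacent, with an empty ball centered at $x$. All $K$ points lie within $R+6s$ of $x$. The map $\exp_x^{-1}$ preserves their distances from $x$, and changes their mutual distances by a factor $1+o(1)$. If $\delta$ is small, the corresponding points of $P_0$ are therefore adjacent. So a path between the copies of $x_1$ and $x_2$ that uses only the $K$ points has ratio at least $\rho-\eps$. A path that leaves $B(z_j,3s)$ has ratio greater than $2>\rho$. Let $N\to\infty$.
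\end{proof}

\section{Open problems}

We have not tried to optimize the constant in Theorem~\ref{thm:upper}. Theorem~\ref{thm:surf} suggests that among $d$-manifolds of nonnegative sectional curvature the worst case is exactly that of $\R^d$, but our way of opening the centers works only for $d=2$. We also do not know whether Theorem~\ref{thm:upper} extends to all Alexandrov spaces. Finally, a polyhedral terrain with saddle vertices has no lower curvature bound. Can its Delaunay dilation be bounded in terms of its total negative curvature?

\end{document}
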